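\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\Co}{\mathring{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lb}{\overline{\lambda}}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE CONDENSATION BOUND\\
FOR THE EFFECTIVE ENERGY-ENSTROPHY DIFFUSION}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sznitman and Widmayer have attached to a Gaussian measure on $\IR^N$ a diffusion in an open cone of the plane, whose coordinates model enstrophy and energy. They showed that it has a unique stationary distribution, and that this distribution obeys a condensation bound. We give a short proof of these results. The conditional expectations that enter the coefficients are written as ratios of homogeneous functions which are increasing for the order defined by the cone. Their regularity and their monotonicity in the mode can both be read off this formula, and no volume has to be computed. The resulting bound has no free parameter and implies the original one.
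\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A randomly forced two-dimensional fluid of small viscosity is expected to store most of its energy in the lowest Fourier modes. We refer to \cite{BoucSimo09} for the phenomenon, and to Chapter 5 of \cite{KuksShir12} for rigorous results on the inviscid limit of stationary measures. In \cite{SW1}, Sznitman and Widmayer prove a quantitative statement of this kind for a diffusion in a planar cone. In \cite{SW2} they identify this diffusion as the inviscid limit of the enstrophy and the energy of a randomly stirred Galerkin system. The purpose of this article is to simplify the proof of the main theorem of \cite{SW1}.

\medskip
We first describe that theorem. The assumptions are listed in Section 1. Given eigenvalues $1=\lambda_1=\lambda_2<\dots<\lambda_{N-1}=\lambda_N$, with $N=2n$, the quadratic forms $|x|^2=\sum_\ell x_\ell^2$ and $|x|_{-1}^2=\sum_\ell x_\ell^2/\lambda_\ell$ map $\IR^N$ onto the cone
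\begin{equation}\label{0.1}
C=\{w=(u,v)\in\IR^2;\ 0\le v\le u\le\lambda_Nv\}.
\end{equation}
Let $\mu$ be the centered Gaussian measure on $\IR^N$ with covariance $\frac a2 I$. Let $q_\ell(u,v)$ be the continuous version, on the interior $\Co$ of $C$, of the $\mu$-conditional expectation of $x_\ell^2$ given $|x|^2=u$ and $|x|^2_{-1}=v$. With parameters $\delta_\ell\in(-1,0]$, the generator of the effective diffusion is
\begin{equation}\label{0.2}
\wt A=\sum_{\ell=1}^N\lambda_\ell\Big\{2a(1+\delta_\ell)\,q_\ell\,(\partial_u+\lambda_\ell^{-1}\partial_v)^2+\big(a(1+\delta_\ell)-2q_\ell\big)(\partial_u+\lambda_\ell^{-1}\partial_v)\Big\},
\end{equation}
and the forcing is measured by $B_0=a\sum_\ell(1+\delta_\ell)$ and $B_1=a\sum_\ell\lambda_\ell(1+\delta_\ell)$. Theorems 3.2, 4.1 and 5.1 of \cite{SW1} assert that the martingale problem for $\wt A$ in $\Co$ is well-posed, that the diffusion $W_t=(U_t,V_t)$ has a unique stationary distribution, and that under the stationary law $\wt P$, for $3\le\ell_0\le N$ and $i_0=\lceil\ell_0/2\rceil$,
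\begin{equation}\label{0.3}
2\wt E[U_0-V_0]\le\frac{B_1-B_0}{\lambda_{\ell_0}-1}+\frac{\lambda_3}{\lambda_3-1}\sum_{k=1}^{i_0-2}\frac{B_0}{n-k}
\le\frac{B_1-B_0}{\lambda_{\ell_0}-1}+\frac{\lambda_3}{\lambda_3-1}\,\frac{\ell_0}{N-\ell_0}\,B_0 .
\end{equation}
Since $2\wt E[U_0]=B_0$, this controls how far the ratio of mean energy to mean enstrophy lies below $1$.

\medskip
We prove all three assertions, without using any result of \cite{SW1} or \cite{SW2}. We obtain (\ref{0.3}) as a consequence of
\begin{equation}\label{0.4}
2\wt E[U_0-V_0]\le\frac{B_1-B_0}{\lb},\qquad\text{where }\ \lb=\frac1{N-2}\sum_{\ell=3}^N\lambda_\ell,
\end{equation}
see Theorem \ref{theo5.1}. For instance, when $\lambda_\ell$ is of order $\ell$ and $B_1/B_0-1$ is of order $1$, the best choice of $\ell_0$ in (\ref{0.3}) gives a bound of order $N^{-1/2}B_0$, whereas (\ref{0.4}) gives $N^{-1}B_0$.

\medskip
The proof in \cite{SW1} is the only earlier one known to us. There the $q_\ell$ come from the barycenter of a polytope. Their Lipschitz continuity is reached in two appendices, by listing the vertices of the polytope, applying Lawrence's volume formula, and showing that the $q_\ell$ are piecewise rational. A separate reflection argument gives their monotonicity in $\ell$. All of this is replaced here by the formula
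\begin{equation}\label{0.5}
q_\ell(u,v)=\frac1{2\,p(u,v)}\int_0^\infty p(u-t,\,v-t/\lambda_\ell)\,dt,
\end{equation}
together with the observation that the function $p$, defined in (\ref{2.1}), is homogeneous and increasing for the order given by $C$. Any positive function with these two properties is locally Lipschitz in $\Co$. The monotonicity in $\ell$ follows by rescaling $t$ in (\ref{0.5}), and Chebyshev's sum inequality turns it into (\ref{0.4}). Further, the Lyapunov function of \cite{SW1}, which has three terms and three tuned exponents, is replaced by a logarithmic one that needs a single computation.

\medskip
Several ingredients are borrowed. From \cite{SW1} we take the passage to exponential variables, the statement of the monotonicity property, the use of the two linear forms vanishing on the sides of $C$ in a Lyapunov function, and the balance identities of Proposition \ref{prop4.3}. Up to a constant, $p$ is a truncated power in the sense of Dahmen \cite{Dahm80}, see also \cite{Xu11}. The integral in (\ref{0.5}) is the classical operation of repeating one of its directions, which in probabilistic terms is the size-biasing of an exponential variable. The Lipschitz estimate is the standard one for Thompson's metric, see \cite{Thom63} and Lemma 3.3 of \cite{AGLN06}. The logarithm plays the role it has for Bessel processes. Near the side $u=v$, conditional expectations like the $q_\ell$ were computed in \cite{KanAlexBrac22}. Finally, we pass from the Lyapunov function to the stationary distribution with Khasminskii's criterion, where \cite{SW1} uses \cite{MeynTwee93} and heat kernel bounds. This last change is merely a different choice of classical reference.

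\medskip
The article is organized as follows. Section 1 fixes notation. Section 2 proves (\ref{0.5}) and draws its consequences. The diffusion is constructed in Section 3, and its stationary distribution is studied in Section 4. Section 5 proves (\ref{0.4}) and (\ref{0.3}). The remarks contain complements, and no proof depends on them.

\section{The set-up}

This section records the assumptions, which are those of \cite{SW1}, and introduces the order on $\IR^2$ that we will use.

\medskip
We fix $n\ge4$, $N=2n$, $a>0$, and for $1\le i\le n$ numbers
\begin{equation}\label{1.1}
\lambda_{2i-1}=\lambda_{2i}=\mu_i,\quad\delta_{2i-1}=\delta_{2i}\in(-1,0],\quad\text{with }\ 1=\mu_1<\mu_2<\dots<\mu_n.
\end{equation}
Setting $a_i=a(1+\delta_{2i})>0$, we have
\begin{equation}\label{1.2}
B_0=2\sum_{i=1}^na_i,\qquad B_1=2\sum_{i=1}^n\mu_ia_i,\qquad\lb=\frac1{n-1}\sum_{i=2}^n\mu_i .
\end{equation}
Under $\mu$ the variables $S_i=x_{2i-1}^2+x_{2i}^2$, $1\le i\le n$, are independent and exponential with mean $a$. We define
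\begin{equation}\label{1.3}
k_i=(1,1/\mu_i)\in\IR^2,\qquad Ks=\sum_{i=1}^ns_ik_i\quad\text{for }s\in\IR^n,
\end{equation}
so that $(|x|^2,|x|^2_{-1})=KS$. Observe that
\begin{equation}\label{1.4}
\text{the density of $S$ at $s\in\IR^n_+$ is $a^{-n}e^{-u/a}$, where $(u,v)=Ks$.}
\end{equation}
The cone $C$ is generated by $k_1$ and $k_n$, and contains every $k_i$. It is also the set where the two linear forms
\begin{equation}\label{1.5}
f(w)=u-v,\qquad g(w)=\mu_nv-u
\end{equation}
are non-negative. We write
\begin{equation}\label{1.6}
w\preceq w'\quad\text{when $w'-w\in C$, that is, when $f(w)\le f(w')$ and $g(w)\le g(w')$.}
\end{equation}
A function $\phi$ on $\IR^2$ is called \emph{increasing} if $w\preceq w'$ implies $\phi(w)\le\phi(w')$.

\section{A formula for the functions $q_\ell$}

In this section we construct the $q_\ell$ in Proposition \ref{prop2.1}, and prove in Theorem \ref{theo2.2} the pointwise inequality behind the condensation bound.

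\medskip
For $w=(u,v)\in\IR^2$ and $1\le i\le n$, we set
\begin{align}
p(w)&=\operatorname{Leb}\Big\{(s_2,\dots,s_{n-1})\in\IR_+^{n-2};\ \sum_{j=2}^{n-1}s_jk_j\preceq w\Big\},\label{2.1}\\
p_i(w)&=\int_0^\infty p(w-tk_i)\,dt.\label{2.2}
\end{align}
The set in (\ref{2.1}) grows with $w$, scales linearly with $w$, and is contained in $\{\sum_js_j\le u\}$. When $w\in\Co$ it contains all small points of $\IR^{n-2}_+$. The integrand in (\ref{2.2}) is at most $p(w)$ and vanishes for $t>u$. Hence
\begin{equation}\label{2.3}
\begin{array}{l}
\text{$p$ and $p_i$ are finite, increasing, zero outside $C$, positive on $\Co$,}\\
\text{and homogeneous of degrees $n-2$ and $n-1$ respectively.}
\end{array}
\end{equation}
On $\Co$ we define
\begin{equation}\label{2.4}
\wh q_i=p_i/p,\qquad q_{2i-1}=q_{2i}=\tfrac12\,\wh q_i .
\end{equation}

\begin{proposition}\label{prop2.1}
The $q_\ell$ are positive and locally Lipschitz on $\Co$, and $q_\ell$ is the only continuous function on $\Co$ such that $q_\ell(KS)=E^\mu[x_\ell^2\,|\,KS]$, $\mu$-a.s. Moreover,
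\begin{equation}\label{2.5}
\sum_{i=1}^n\wh q_i(w)\,k_i=w\qquad\text{for }w\in\Co .
\end{equation}
\end{proposition}

\begin{proof}
For $w,w'\in\Co$, let
\[
\rho=\max\big\{|\log f(w)-\log f(w')|,\ |\log g(w)-\log g(w')|\big\}.
\]
Then $w'\preceq e^\rho w$ by (\ref{1.6}), so (\ref{2.3}) gives $p(w')\le e^{(n-2)\rho}p(w)$ and $p_i(w')\le e^{(n-1)\rho}p_i(w)$. The same holds with $w$ and $w'$ exchanged. Therefore
\begin{equation}\label{2.6}
|\log\wh q_i(w)-\log\wh q_i(w')|\le(2n-3)\,\rho,
\end{equation}
and $\wh q_i$ is locally Lipschitz.

Next, let $\varphi\ge0$ be a Borel function on $\IR^2$, and $c=(1-1/\mu_n)^{-1}$. For fixed $s_2,\dots,s_{n-1}$, the map $(s_1,s_n)\mapsto Ks$ has Jacobian $1/c$, and is a bijection from $\IR_+^2$ onto $\{w;\ \sum_{j=2}^{n-1}s_jk_j\preceq w\}$. By Fubini's theorem,
\begin{equation}\label{2.7}
\int_{\IR_+^n}\varphi(Ks)\,ds=c\int\varphi\,p\,dw .
\end{equation}
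Writing $s_i=\int_0^\infty1\{t<s_i\}\,dt$, shifting $s_i$ by $t$, and applying (\ref{2.7}) to $\varphi(\cdot+tk_i)$, we also get
\begin{equation}\label{2.8}
\int_{\IR_+^n}s_i\,\varphi(Ks)\,ds=\int_0^\infty dt\int_{\IR_+^n}\varphi(Ks+tk_i)\,ds=c\int\varphi\,p_i\,dw .
\end{equation}
Take $\varphi=a^{-n}e^{-u/a}\psi$, with $\psi\ge0$ Borel, and recall (\ref{1.4}). Then (\ref{2.7}) shows that $KS$ has a density which is positive on $\Co$ and zero outside $C$. Comparing with (\ref{2.8}), we find $E^\mu[S_i\,\psi(KS)]=E^\mu[\wh q_i(KS)\,\psi(KS)]$, that is, $\wh q_i(KS)=E^\mu[S_i\,|\,KS]$. The claim on $q_\ell$ follows from the symmetry between $x_{2i-1}$ and $x_{2i}$, the uniqueness being due to the positivity of the density. Finally, conditioning $\sum_iS_ik_i=KS$ on $KS$ gives (\ref{2.5}) almost everywhere in $\Co$, hence everywhere by continuity.
\end{proof}

By the uniqueness in Proposition \ref{prop2.1}, our functions $q_\ell$ coincide on $\Co$ with those of \cite{SW1}. The first half of the next statement is Theorem 2.3 of \cite{SW1}.

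\begin{theorem}[Monotonicity and lower bound]\label{theo2.2}
At each point $(u,v)$ of $\Co$, the numbers $y_i=(1-1/\mu_i)\,\wh q_i$, $2\le i\le n$, are non-decreasing in $i$, and
\begin{equation}\label{2.9}
\sum_{i=1}^n(\mu_i-1)\,\wh q_i\ \ge\ \lb\,(u-v).
\end{equation}
\end{theorem}

\begin{proof}
For $i\ge2$ one has $k_i/(1-1/\mu_i)=(1,0)+k_1/(\mu_i-1)$. Rescaling $t$ in (\ref{2.2}) thus gives
\begin{equation}\label{2.10}
y_i=\frac1{p(u,v)}\int_0^\infty p\Big((u-t,v)-\frac t{\mu_i-1}\,k_1\Big)\,dt .
\end{equation}
Since $k_1\in C$ and $p$ is increasing, the integrand is non-decreasing in $i$. This is the first claim. It implies Chebyshev's inequality
\[
(n-1)\sum_{i=2}^n\mu_iy_i-\sum_{i=2}^n\mu_i\,\sum_{i=2}^ny_i=\sum_{2\le i<j\le n}(\mu_j-\mu_i)(y_j-y_i)\ge0 .
\]
Here $\mu_iy_i=(\mu_i-1)\,\wh q_i$, and $\sum_{i\ge2}y_i=u-v$, as one sees by applying $f$ to (\ref{2.5}). This proves (\ref{2.9}).
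\end{proof}

\begin{remark}\label{rem2.3}
The global Lipschitz property in Lemma 2.1 of \cite{SW1} also follows. By (\ref{2.6}), the partial derivatives of $\wh q_i$ in the coordinates $(f,g)$ are bounded almost everywhere by $(2n-3)\,\wh q_i/f$ and $(2n-3)\,\wh q_i/g$. For $1<i<n$ these are bounded functions, since (\ref{2.5}) gives $\wh q_i\le f/f(k_i)$ and $\wh q_i\le g/g(k_i)$. The functions $\wh q_1$ and $\wh q_n$ are obtained from the others by solving the linear equation (\ref{2.5}). So each $q_\ell$ extends to a Lipschitz function on $C$. \hfill$\square$
\end{remark}

\section{The effective diffusion}

We now construct the diffusion. The only work is to find a Lyapunov function, which is done in Proposition \ref{prop3.3}.

\medskip
Let $D_i=\partial_u+\mu_i^{-1}\partial_v$ be the derivative along $k_i$. Grouping the modes in pairs, (\ref{0.2}) becomes
\begin{equation}\label{3.1}
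\wt A=2\sum_{i=1}^n\mu_i\big\{a_i\,\wh q_i\,D_i^2+(a_i-\wh q_i)\,D_i\big\}.
\end{equation}
With independent Brownian motions $\beta_1,\dots,\beta_n$, this is the generator of the equation
\begin{equation}\label{3.2}
dW_t=2\sum_{i=1}^nk_i\Big\{\mu_i\big(a_i-\wh q_i(W_t)\big)\,dt+\sqrt{\mu_ia_i\,\wh q_i(W_t)}\;d\beta_i(t)\Big\}.
\end{equation}
By Proposition \ref{prop2.1}, the coefficients of (\ref{3.2}) are locally Lipschitz on $\Co$, and its noise vectors span $\IR^2$ at every point of $\Co$.

\begin{theorem}\label{theo3.1}
For each $w\in\Co$ there is exactly one probability $\wt P_w$ on $C(\IR_+,\Co)$ under which the canonical process starts at $w$ and $\psi(W_t)-\int_0^t\wt A\psi(W_s)\,ds$ is a martingale for every $\psi\in C_c^\infty(\Co)$. It is the law of the solution of {\rm(\ref{3.2})} started at $w$.
\end{theorem}

We will apply the following classical criterion.

\begin{theorem}[Khasminskii]\label{theo3.2}
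Let $b,\sigma_1,\dots,\sigma_n$ be locally Lipschitz vector fields on $\IR^d$, such that the $\sigma_i$ span $\IR^d$ at every point, and let $L$ be the generator of $dY=b(Y)\,dt+\sum_i\sigma_i(Y)\,d\beta_i$. Assume that some $C^2$-function $\Phi\ge1$ satisfies $\Phi(y)\to\infty$ and $L\Phi(y)\to-\infty$ as $|y|\to\infty$. Then:
\begin{itemize}
\item[{\rm(i)}] From each starting point the equation has a pathwise unique solution, defined for all times. Its law is the only solution of the martingale problem for $L$ on $C^\infty_c(\IR^d)$.
\item[{\rm(ii)}] The resulting Markov process has exactly one stationary probability.
\end{itemize}
\end{theorem}

Part (i) is Theorem 3.5 of \cite{Khas12}, combined with the usual correspondence between equations and martingale problems, see Sections 5.3 and 5.4 of \cite{KaraShre91}. Part (ii) is Theorem 4.1 and Corollary 4.4 of \cite{Khas12}. Their assumption (B) asks for a bounded regular domain near which $L$ is uniformly elliptic, and whose mean hitting time is locally bounded in the starting point. A ball outside of which $L\Phi\le-1$ is such a domain, because by It\^o's formula its mean hitting time from $y$ is at most $\Phi(y)$.

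\begin{proposition}\label{prop3.3}
The function $\Phi=(f-\log f)+(g-\log g)$ on $\Co$ satisfies, for some $c,c'>0$,
\begin{equation}\label{3.3}
\wt A\Phi\le c-c'\,(f+g+1/f+1/g).
\end{equation}
\end{proposition}

\begin{proof}
Let $h$ be a linear form which is positive on $\Co$, and set
\[
m_i=\mu_i\,a_i\,h(k_i)\ge0,\qquad M=\sum_im_i,\qquad\theta_i=h(k_i)\,\wh q_i/h .
\]
By (\ref{2.5}), $(\theta_i)_{1\le i\le n}$ is a probability vector at each point of $\Co$. Since $D_ih=h(k_i)$, we read from (\ref{3.1}) that for any $C^2$-function $\chi$ on $(0,\infty)$,
\begin{equation}\label{3.4}
\tfrac12\,\wt A(\chi\circ h)=h\,\chi''(h)\sum_im_i\theta_i+\chi'(h)\Big(M-h\sum_i\mu_i\theta_i\Big).
\end{equation}
In particular, as $1\le\sum_i\mu_i\theta_i\le\mu_n$,
\[
\tfrac12\,\wt A(h-\log h)=\frac{\sum_im_i\theta_i-M}h+M+(1-h)\sum_i\mu_i\theta_i
\le-\frac{M-\max_im_i}h+M+\mu_n-h .
\]
For $h=f$ and for $h=g$, at least two of the $m_i$ are positive, so $M>\max_im_i$. Adding the two inequalities gives (\ref{3.3}).
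\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3.1}]
The map $(\log f,\log g)$ is a smooth diffeomorphism from $\Co$ onto $\IR^2$. By It\^o's formula, it turns (\ref{3.2}) into an equation on $\IR^2$ whose coefficients are again locally Lipschitz, and whose noise vectors again span $\IR^2$. In the new coordinates $\Phi\ge2$ tends to $\infty$ at infinity, and $\wt A\Phi$ tends to $-\infty$ by (\ref{3.3}). The assumptions of Theorem \ref{theo3.2} are thus satisfied, and part (i) is the claim.
\end{proof}

\section{The stationary distribution}

In this section we introduce the stationary law, and compute under it the two expectations needed in Section 5.

\begin{theorem}\label{theo4.1}
The diffusion $(\wt P_w)_{w\in\Co}$ has exactly one stationary probability $\wt\pi$.
\end{theorem}

\begin{proof}
This is part (ii) of Theorem \ref{theo3.2}, whose assumptions have just been checked.
\end{proof}

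We write $\wt P=\int\wt\pi(dw)\,\wt P_w$, and $\wt E$ for the expectation under $\wt P$. Integrability will come from a standard lemma, compare Section 4 of \cite{MeynTwee93}.

\begin{lemma}\label{lem4.2}
Let $\Psi\ge0$ be $C^2$ and $\Theta\ge0$ continuous on $\Co$, with $\wt A\Psi\le c-\Theta$ for some $c\ge0$. Then $\int\Theta\,d\wt\pi\le c$.
\end{lemma}

\begin{proof}
Applying It\^o's formula up to the exit times of compact sets exhausting $\Co$, and then monotone convergence, we get $\wt E_w[\int_0^t\Theta(W_s)\,ds]\le\Psi(w)+ct$. By stationarity, for $R,t>0$,
\[
\int(\Theta\wedge R)\,d\wt\pi=\int\wt\pi(dw)\,\wt E_w\Big[\frac1t\int_0^t\big(\Theta(W_s)\wedge R\big)\,ds\Big]\le\int\big(c+\Psi/t\big)\wedge R\;d\wt\pi .
\]
Now let $t\to\infty$, and then $R\to\infty$.
\end{proof}

\begin{proposition}\label{prop4.3}
One has
\begin{equation}\label{4.1}
2\wt E[U_0]=B_0,\qquad2\wt E\Big[\sum_{i=1}^n(\mu_i-1)\,\wh q_i(W_0)\Big]=B_1-B_0 .
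\end{equation}
\end{proposition}

\begin{proof}
By (\ref{2.5}) we have $\sum_i\wh q_i=u$, so (\ref{3.1}) and (\ref{1.2}) give
\begin{equation}\label{4.2}
\wt Av=B_0-2u,\qquad\wt A(u-v)=B_1-B_0-2\sum_i(\mu_i-1)\,\wh q_i .
\end{equation}
Lemma \ref{lem4.2}, with $\Psi=v$ and $\Theta=2u$, shows that $u$ is $\wt\pi$-integrable. Then so are $v$ and the $\wh q_i$, which lie between $0$ and $u$. For the stationary solution of (\ref{3.2}), the stochastic integrals are therefore martingales, and since $\wt E[W_1]=\wt E[W_0]$, the drift has mean zero. So both functions in (\ref{4.2}) have $\wt\pi$-integral zero, which is (\ref{4.1}).
\end{proof}

\begin{remark}\label{rem4.4}
Theorem 4.1 of \cite{SW1} also contains moment bounds. We do not need them, but (\ref{3.4}) recovers them with the test functions of \cite{SW1}. For $h=f$ or $g$ and $\alpha>0$, and for $h=v$ (where $m_i=a_i\le a$), it gives
\[
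\wt Ah^{-\alpha}\le2\alpha\,h^{-\alpha-1}\big((\alpha+1)\max_im_i-M+\mu_nh\big),\qquad
\wt Ae^{v/2a}\le\frac{B_0-v}{2a}\,e^{v/2a}.
\]
By Lemma \ref{lem4.2}, $e^{v/2a}$ is $\wt\pi$-integrable, and so is $h^{-\alpha-1}$ whenever $(\alpha+1)\max_im_i<M$. This includes the range $(2\alpha+1)\max_im_i<M$ treated in \cite{SW1}. \hfill$\square$
\end{remark}

\section{Condensation bound}

It remains to integrate the inequality of Theorem \ref{theo2.2}, and to compare the outcome with (\ref{0.3}).

\begin{theorem}[Condensation bound]\label{theo5.1}
One has
\begin{equation}\label{5.1}
2\wt E[U_0-V_0]\le\frac{B_1-B_0}{\lb}.
\end{equation}
Consequently, for $3\le\ell_0\le N$ and $i_0=\lceil\ell_0/2\rceil$,
\begin{equation}\label{5.2}
2\wt E[U_0-V_0]\le\frac{B_1-B_0}{\lambda_{\ell_0}}+\frac{i_0-2}{n-1}\,B_0,
\end{equation}
and both inequalities of {\rm(\ref{0.3})} hold (an empty sum is $0$, and the last member of {\rm(\ref{0.3})} is $+\infty$ when $\ell_0=N$).
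\end{theorem}

\begin{proof}
Integrating (\ref{2.9}) against $\wt\pi$ and using (\ref{4.1}) gives (\ref{5.1}).

Put $X=2\wt E[U_0-V_0]$ and $\tau=(i_0-2)/(n-1)$. Among $\mu_2,\dots,\mu_n$, the last $n-i_0+1$ are at least $\mu_{i_0}=\lambda_{\ell_0}$, so that $\lb\ge(1-\tau)\,\lambda_{\ell_0}$. Hence $(1-\tau)X\le(B_1-B_0)/\lambda_{\ell_0}$ by (\ref{5.1}). Also $\tau X\le\tau B_0$ by (\ref{4.1}), since $V_0>0$. The sum of these two inequalities is (\ref{5.2}). Finally, (\ref{0.3}) follows from (\ref{5.2}), because $\lambda_3/(\lambda_3-1)>1$ and, as $2(i_0-2)\le\ell_0$,
\[
\frac{i_0-2}{n-1}\le\sum_{k=1}^{i_0-2}\frac1{n-k}\le\frac{i_0-2}{n-(i_0-2)}\le\frac{\ell_0}{N-\ell_0}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem5.2}
The proofs make little use of the strict inequalities in (\ref{1.1}). Suppose only that $1=\mu_1\le\dots\le\mu_n$, with $\mu_{n-1}>1$ and $\mu_2<\mu_n$. These two conditions are what the last step of the proof of Proposition \ref{prop3.3} requires. In Theorem \ref{theo2.2}, keep only the indices with $\mu_i>1$, and let $\lb$ be the mean of these $\mu_i$. Then Theorems \ref{theo3.1} and \ref{theo4.1} and the bound (\ref{5.1}) hold with the same proofs. This allows for the multiplicities of the Laplacian on the square torus. \hfill$\square$
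\end{remark}

\end{document}
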